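\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathrsfs,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathscr D}
\newcommand{\mc}{\mathcal}
\newcommand{\e}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title[The Fefferman--Stein inequality and sharp dual bounds]
{A characterization of the Fefferman--Stein inequality and sharp dual bounds for the maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Fefferman--Stein inequality holds on a quasi-Banach function space $X$ if and only if the trivial estimate $\|\min_{i\le K}Mf_i\|_X\le\|M(\sum_{i\le K}f_i)\|_X$ for disjoint functions can be improved by a factor less than one, for some $K$. For $s$-concave $X$ this happens exactly when the space $\{f:Mf\in X\}$ satisfies a lower $s$-estimate. This removes the boundedness of the maximal operator $M$ from a recent theorem of Lerner and turns it into a characterization. If $M$ is bounded on $X$ and $X$ satisfies a lower $s$-estimate, we prove the sharp bound $\|M\|_{X'\to X'}\lesssim\|M\|_{X\to X}^s$. We also show that the strong Muckenhoupt condition cannot replace the boundedness of $M$, which answers a question of Nieraeth.
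\end{abstract}

\maketitle

\section{Introduction}
For a cube $Q\subset\R^n$ with sides parallel to the axes, let $f_Q:=\frac1{|Q|}\int_Qf$. The Hardy--Littlewood maximal function and the sharp function are
$$
Mf(x):=\sup_{Q\ni x}|f|_Q,\qquad f^{\#}(x):=\sup_{Q\ni x}\frac1{|Q|}\int_Q|f-f_Q|.
$$
Let $S_0$ be the class of real locally integrable $f$ such that $|\{|f|>t\}|<\infty$ for all $t>0$. We say that the Fefferman--Stein inequality \cite{FS72} holds on a function space $X$ if
\begin{equation}\label{FS}
\|f\|_X\le C\|f^{\#}\|_X\qquad(f\in S_0).
\end{equation}

If $M$ is bounded on a Banach function space $X$, then \eqref{FS} is equivalent to the boundedness of $M$ on the associate space $X'$; see \cite{L10}. Lerner recently used this equivalence to prove a conjecture of Nieraeth \cite{N26}.

\begin{theorem}[\cite{L26}]\label{thm:Lerner}
If $M$ is bounded on an $s$-concave Banach function space $X$, where $1<s<\infty$, then \eqref{FS} holds and $M$ is bounded on $X'$.
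\end{theorem}

Neither hypothesis is necessary for \eqref{FS}. The inequality holds on $L^{p,\infty}$, $1<p<\infty$, which is not $s$-concave for any $s<\infty$. On $L^p(w)$ it holds exactly when $w\in C_p$, by results of Yabuta \cite{Y90} and of Lerner and Ombrosi \cite{LO26}, whereas Theorem \ref{thm:Lerner} applies only to the much smaller class $A_p$.

Several general criteria are known. When $M$ is bounded on $X$, its boundedness on $X'$ has been characterized by an $A_\infty$-type condition \cite{L17}, by lower bounds for median maximal operators \cite{L24}, and by vector-valued inequalities \cite{N26,SIN26}. When $M$ is not assumed to be bounded, the natural object is the space
$$
MX:=\{f:Mf\in X\},\qquad\|f\|_{MX}:=\|Mf\|_X.
$$
For a Banach function space $X$ with nontrivial $MX$, Lerner \cite{L20} showed that \eqref{FS} is equivalent to the boundedness of $M$ on $(MX)'$. This cannot be combined with Theorem~\ref{thm:Lerner} in general, because $M$ need not be bounded on $MX$.

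Our main result characterizes \eqref{FS} on all quasi-Banach function spaces, and identifies the geometric condition responsible for it when the space is concave. We call functions \emph{disjoint} if their pairwise products vanish. A space $Y$ satisfies a \emph{lower $s$-estimate} with constant $D\ge1$ if
$$
\Big(\sum_i\|f_i\|_Y^s\Big)^{1/s}\le D\Big\|\sum_if_i\Big\|_Y
$$
for every finite family of disjoint functions. This is weaker than $s$-concavity.

\begin{theorem}\label{thm:main}
Let $X$ be a quasi-Banach function space over $\R^n$, and let $1<q<\infty$. The following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item The Fefferman--Stein inequality \eqref{FS} holds on $X$.
\item There exist $K\in\N$ and $0<\gamma<1$ such that, for all disjoint $f_1,\dots,f_K\ge0$,
\begin{equation}\label{min}
\Big\|\min_{1\le i\le K}Mf_i\Big\|_X\le\gamma\,\|M(f_1+\dots+f_K)\|_X.
\end{equation}
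\item There exists $C>0$ such that, for every finite family of functions $f_i\ge0$,
$$
\Big\|\Big(\sum_i(Mf_i)^q\Big)^{1/q}\Big\|_X\le C\Big\|M\Big(\sum_if_i\Big)\Big\|_X.
$$
\end{enumerate}
For $1<s<\infty$, they follow from the condition
\begin{enumerate}[\rm(i),start=4]
\item $MX$ satisfies a lower $s$-estimate.
\end{enumerate}
If $X$ is $s$-concave, then all four conditions are equivalent.
\end{theorem}

With $\gamma=1$, inequality \eqref{min} holds in every space. Thus any gain over the trivial bound is enough. If $M$ is bounded on $X$, then $MX=X$, and the implication (iv)$\Rightarrow$(i) contains Theorem \ref{thm:Lerner}. Together with \cite{L10}, we also obtain the exact substitute for concavity in the duality statement.

\begin{cor}
Let $M$ be bounded on a Banach function space $X$. Then $M$ is bounded on $X'$ if and only if condition {\rm(ii)} holds.
\end{cor}

Our second result is the optimal quantitative form of Theorem \ref{thm:Lerner}. For comparison, following the constants in \cite{L26} leads to \eqref{FS} with a constant of order $\|M\|_{X\to X}^{3s}$.

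\begin{theorem}\label{thm:sharp}
Let $1<s<\infty$, and let $X$ be a quasi-Banach function space satisfying a lower $s$-estimate with constant $D$. Assume that $A:=\|M\|_{X\to X}<\infty$, and let $T$ be a Calder\'on--Zygmund operator. Then
\begin{align}
\|f\|_X&\le C(DA)^s\|f^{\#}\|_X&&(f\in S_0),\label{s1}\\
\|Mg\|_{X'}&\le C(DA)^s\|g\|_{X'}&&(g\in X'),\label{s2}\\
\|Tf\|_X&\le C(DA)^s\|f\|_X&&(f\in L^\infty_c).\label{s3}
\end{align}
Here $C$ depends only on $n$, $s$, the constant in the quasi-triangle inequality and, in \eqref{s3}, on $T$. For every $n$ and $s$, the power of $A$ is best possible in each of the three estimates.
\end{theorem}

Recall that $X$ satisfies the \emph{strong Muckenhoupt condition} if the averaging operators $f\mapsto\sum_{Q\in\mc P}f_Q\chi_Q$ are bounded on $X$, uniformly over all families $\mc P$ of pairwise disjoint cubes. Diening \cite{D05} introduced this condition for Musielak--Orlicz spaces, and proved that it characterizes the boundedness of $M$ on $L^{p(\cdot)}$ when $1<p_-\le p_+<\infty$. Nieraeth \cite[Section~1.3]{N26} asked whether the same is true for all spaces with nontrivial convexity and concavity. The answer is negative. In fact, the condition does not even suffice for the conclusion of Theorem \ref{thm:Lerner}.

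\begin{theorem}\label{thm:example}
Let $1<p<q<\infty$. There is a locally integrable $W\ge0$ on $\R^n$ such that the $p$-convex and $q$-concave Banach function space with the norm
$$
\|f\|_X:=\|f\|_{L^q}+\|f\|_{L^p(W)}
$$
satisfies the strong Muckenhoupt condition, while \eqref{FS} fails and $M$ is bounded neither on $X$ nor on $X'$.
\end{theorem}

This is the Musielak--Orlicz space generated by $t^q+W(x)t^p$. It matters that the coefficient is attached to the smaller power: for $t^p+W(x)t^q$, the condition on single cubes already implies the boundedness of $M$ \cite{ADKO26}.

We comment on the proofs. For (ii)$\Rightarrow$(i), we colour a sparse family by generations modulo $K$. Each colour alone has a large maximal function, and so \eqref{min} forces geometric decay along the generations. The idea of deducing \eqref{FS} from a decay of this kind comes from the pruning lemma in \cite{L26}. The converse is an upcrossing argument for the ratios $(f_i)_Q/(\sum_kf_k)_Q$. For \eqref{s2} and \eqref{s3} we combine the colouring with the Rubio de Francia iteration and with a sorting of cubes in the spirit of \cite{DLR16}. Running maxima of averages, the counting of drops in averages, and the removal of cubes of rapid growth also appear in \cite{LO26}.

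Section 2 collects the tools we need. Theorems \ref{thm:main}, \ref{thm:sharp} and \ref{thm:example} are proved in Sections 3, 4 and 5, respectively. Section 6 contains some applications.

\section{Preliminaries}
\subsection{Quasi-Banach function spaces}
A quasi-Banach function space is a vector space $X$ of measurable functions on $\R^n$, with a quasi-norm satisfying $\|f+g\|_X\le\kappa(\|f\|_X+\|g\|_X)$, such that:
\begin{itemize}
\item $|g|\le|f|$ implies $\|g\|_X\le\|f\|_X$;
\item $0\le f_j\uparrow f$ implies $\|f_j\|_X\uparrow\|f\|_X$ (the Fatou property);
\item every set of positive measure has a subset $E$ with $|E|>0$ and $\chi_E\in X$.
\end{itemize}
Here $\|f\|_X:=\infty$ if $f\notin X$. The case $\kappa=1$ gives the Banach function spaces of \cite{L26}. The associate space is defined by $\|g\|_{X'}:=\sup_{\|f\|_X\le1}\int|fg|$. The space $X$ is $s$-concave if
$$
\Big(\sum_i\|f_i\|_X^s\Big)^{1/s}\le C\Big\|\Big(\sum_i|f_i|^s\Big)^{1/s}\Big\|_X
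$$
for all finite families, and $s$-convex if the reverse estimate holds.

By the Aoki--Rolewicz theorem \cite[Chapter 1]{KPR84} and the Fatou property, there are $r\in(0,1]$ and $C$, depending only on $\kappa$, such that
\begin{equation}\label{AR}
\Big\|\sum_{k\ge0}|f_k|\Big\|_X^r\le C\sum_{k\ge0}\|f_k\|_X^r.
\end{equation}
A lower $s$-estimate in a space $Y$ will be used only through its consequence
\begin{equation}\label{low}
\min_{1\le i\le K}\|f_i\|_Y\le DK^{-1/s}\|f_1+\dots+f_K\|_Y\qquad(f_i\text{ disjoint}).
\end{equation}

\subsection{Dyadic lattices and sparse domination}
Let $\D$ be a dyadic lattice in the sense of \cite{LN19}, and let $\ell(Q)$ denote the side length of $Q$. A family $\mc S\subset\D$ is \emph{$\Lambda$-Carleson} if $\sum_{P\in\mc S,\,P\subseteq Q}|P|\le\Lambda|Q|$ for all $Q\in\D$. Put
$$
\mc A_{\mc S}f:=\sum_{Q\in\mc S}f_Q\chi_Q,\qquad M_{\mc S}f:=\sup_{Q\in\mc S}|f|_Q\chi_Q.
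$$

Suppose that $\mc S$ is finite. The cubes of $\mc S$ containing a given point form a chain $Q_1\supsetneq\dots\supsetneq Q_N$. We say that $Q_l$ has \emph{generation} $l$, and for $m<l$ we call $Q_l^{(m)}:=Q_{l-m}$ its $m$-th \emph{ancestor}. The sets
$$
E_Q:=Q\setminus\bigcup_{P\in\mc S,\,P\subsetneq Q}P\qquad(Q\in\mc S)
$$
partition the union of $\mc S$. We call $\mc S$ \emph{$\eta$-thin} if $|Q\setminus E_Q|\le\eta|Q|$ for all $Q\in\mc S$. This property passes to subfamilies.

A finite $\Lambda$-Carleson family splits into $L:=\lceil\Lambda/\eta\rceil$ families that are $\eta$-thin. Indeed, the total measure of the cubes $P$ with $P^{(m)}=Q$ is nonincreasing in $m$, so it is at most $\Lambda|Q|/L$ for $m=L$. It remains to sort the cubes by generation modulo $L$.

With $\lambda_n:=2^{-n-2}$, define the local oscillation
$$
\omega(f;Q):=\inf\Big\{\sup_Ef-\inf_Ef:\ E\subset Q,\ |E|\ge(1-\lambda_n)|Q|\Big\}.
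$$
We use the following standard results, in which $\Lambda$ depends only on $n$. See \cite{LN19}, where (a) is Theorem 10.2, and also \cite{CR16} for (c).
\begin{enumerate}[(a)]
\item For $f\in S_0$ there is a $\Lambda$-Carleson family $\mc S\subset\D$ with $|f|\le\sum_{Q\in\mc S}\omega(f;Q)\chi_Q$ a.e.
\item There are dyadic lattices $\D_1,\dots,\D_{3^n}$ such that $Mf\le C_n\sum_jM_{\D_j}f$ for all $f$.
\item Let $T$ be either $M$ or a Calder\'on--Zygmund operator. For $f\in L^\infty_c$ there are $\Lambda$-Carleson families $\mc S_j\subset\D_j$ such that $|Tf|\le C_{n,T}\sum_j\mc A_{\mc S_j}|f|$ a.e.
\end{enumerate}

\subsection{Two estimates for the sharp function}
Both lemmas below are essentially known. The first goes back to Jawerth and Torchinsky \cite{JT85}, and the second is a variant of an estimate of de la Torre \cite{T96}. We give the short proofs.

\begin{lemma}\label{lem:osc}
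For locally integrable $f$ we have $M\big(\sup_{Q\in\D}\omega(f;Q)\chi_Q\big)\le C_nf^{\#}$.
\end{lemma}

\begin{proof}
By the definition of $\omega$, for every $c\in\R$,
\begin{equation}\label{om}
\omega(f;Q)>2t\quad\Rightarrow\quad|\{y\in Q:|f(y)-c|>t\}|>\lambda_n|Q|.
\end{equation}
Fix a cube $R\ni x$ and consider the cubes $Q\in\D$ meeting $R$. If $\ell(Q)\ge\ell(R)$, then $x\in3Q$. Hence \eqref{om} with $c=f_{3Q}$ and Chebyshev's inequality give $\omega(f;Q)\le C_nf^{\#}(x)$.

The other cubes lie in $3R$. Let $h$ be the supremum of $\omega(f;Q)\chi_Q$ over them. Applying \eqref{om} to the maximal ones with $\omega(f;Q)>2t$, we get
$$
|\{h>2t\}|\le\lambda_n^{-1}|\{y\in3R:|f(y)-f_{3R}|>t\}|.
$$
Integration in $t$ gives $h_R\le C_nf^{\#}(x)$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $f\ge0$ be locally integrable, let $\mc F\subset\D$ be finite, and let $a_Q\ge0$ satisfy
\begin{equation}\label{pack}
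\sum_{Q\in\mc F,\,Q\subseteq R}a_Q|Q|\le\int_Rf\qquad\text{for every cube }R\subset\R^n.
\end{equation}
Then there is $g\in L^\infty_c$ such that $g\ge\sum_{Q\in\mc F}a_Q\chi_Q$ and $g^{\#}\le C_nMf$.
\end{lemma}

\begin{proof}
Choose $\varphi_Q$ with $\chi_Q\le\varphi_Q\le\chi_{3Q}$ and with Lipschitz constant $1/\ell(Q)$, and set $g:=\sum_{Q\in\mc F}a_Q\varphi_Q$. Fix a cube $R\ni x$. Only the cubes for which $3Q$ meets $R$ contribute to $g$ on $R$.

Those with $\ell(Q)\le\ell(R)$ lie in $5R$. By \eqref{pack}, their sum has average at most $15^nMf(x)$ over $R$. If $\ell(Q)>\ell(R)$, then $x\in5Q$, and \eqref{pack} gives $a_Q\le f_Q\le5^nMf(x)$. There are at most $C_n$ such cubes of each side length, and the oscillation of $\varphi_Q$ on $R$ is at most $C_n\ell(R)/\ell(Q)$. Summing the geometric series, we see that these terms together have oscillation at most $C_nMf(x)$ on $R$.
\end{proof}

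\section{Proof of Theorem \ref{thm:main}}
The first lemma contains the sufficiency of condition (ii).

\begin{lemma}\label{lem:shift}
Assume that {\rm(ii)} holds. Then for every $\Lambda$-Carleson family $\mc S\subset\D$ and all $a_Q\ge0$,
$$
\Big\|M\Big(\sum_{Q\in\mc S}a_Q\chi_Q\Big)\Big\|_X\le CK\Big\|M\Big(\sup_{Q\in\mc S}a_Q\chi_Q\Big)\Big\|_X,
$$
where $C$ depends only on $n,\kappa,\gamma$ and $\Lambda$.
\end{lemma}

\begin{proof}
Choose first $\e\in(0,1)$ and then $\eta\in(0,1)$ so small that
$$
\beta:=\frac{(1+\e)^n+\eta(3/\e)^n}{1-\eta}<\frac1\gamma.
$$
By the Fatou property and the splitting from Section 2.2, we may assume that $\mc S$ is finite and $\eta$-thin. Replacing $a_Q$ by $\max\{a_P:P\in\mc S,\ P\supseteq Q\}$ increases the sum and does not change the supremum. So we may also assume that $a_P\le a_Q$ whenever $P\supseteq Q$.

Let $Q_1\supsetneq\dots\supsetneq Q_N$ be the cubes of $\mc S$ containing $x$. For $m\ge0$ put $h_m(x):=a_{Q_{N-m}}$ if $m<N$, and $h_m(x):=0$ otherwise. Then $h_0=\sup_Qa_Q\chi_Q$, the sequence $h_m$ is nonincreasing, and
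\begin{equation}\label{layers}
\sum_{Q\in\mc S}a_Q\chi_Q=\sum_{m\ge0}h_m\le K\sum_{k\ge0}h_{kK}.
\end{equation}

Say that $Q$ has colour $i\in\{1,\dots,K\}$ if its generation is congruent to $i$ modulo $K$. Fix $m$, and let $g_i$ be the restriction of $h_m$ to the union of the sets $E_Q$ with $Q$ of colour $i$. The functions $g_i$ are disjoint, and their sum is $h_m$. We claim that
\begin{equation}\label{claim}
Mh_{m+K}\le\beta Mg_i\qquad(i=1,\dots,K).
\end{equation}
Given this, \eqref{min} yields $\|Mh_{m+K}\|_X\le\beta\gamma\|Mh_m\|_X$. Hence $\|Mh_{kK}\|_X\le(\beta\gamma)^k\|Mh_0\|_X$, and the lemma follows from \eqref{layers} and \eqref{AR}.

To prove \eqref{claim}, fix $i$. For $t>0$, let $\mc Q_t$ consist of the maximal cubes among those $Q\in\mc S$ which have colour $i$, generation greater than $m$, and $a_{Q^{(m)}}>t$. Then
\begin{equation}\label{levels}
\bigcup_{Q\in\mc Q_t}E_Q\subset\{g_i>t\},\qquad\{h_{m+K}>t\}\subset\bigcup_{Q\in\mc Q_t}(Q\setminus E_Q).
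\end{equation}
The first inclusion holds because $h_m=a_{Q^{(m)}}$ on $E_Q$. For the second, let $h_{m+K}(x)>t$, so that $N>m+K$. One of the cubes $Q_l$ with $N-K\le l\le N-1$ has colour $i$, and $a_{Q_{l-m}}\ge a_{Q_{N-K-m}}>t$. Thus $Q_l$ lies in some $Q\in\mc Q_t$. Since $x\in Q_{l+1}\subsetneq Q$, we have $x\in Q\setminus E_Q$.

Now fix an arbitrary cube $R$ and a point $x\in R$. Let $t_0$ be the supremum of those $t$ for which some $Q\in\mc Q_t$ meets $R$ and satisfies $\ell(R)\le\e\ell(Q)$; put $t_0:=0$ if there are none. For such $t$ and $Q$, the set $Q\cup R$ lies in a cube of side length $(1+\e)\ell(Q)$, and $g_i>t$ on $E_Q$. Therefore
$$
t_0\le\frac{(1+\e)^n}{1-\eta}Mg_i(x).
$$
If $t>t_0$, then all cubes of $\mc Q_t$ meeting $R$ lie in $R^*:=(3/\e)R$. By \eqref{levels} and thinness,
$$
|R\cap\{h_{m+K}>t\}|\le\frac\eta{1-\eta}|R^*\cap\{g_i>t\}|.
$$
Integrating in $t$, we obtain
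$$
(h_{m+K})_R\le t_0+\frac{\eta(3/\e)^n}{1-\eta}(g_i)_{R^*}\le\beta Mg_i(x),
$$
which proves \eqref{claim}.
\end{proof}

The converse rests on a pointwise bound. It is important here that the coefficients satisfy \eqref{pack}, which the coefficients $f_Q$ of a sparse operator in general do not.

\begin{lemma}\label{lem:point}
Let $1<q<\infty$, let $\mc F\subset\D$ be finite, and let $f=\sum_if_i$ be a finite sum of nonnegative locally integrable functions. There are $a_Q\ge0$ satisfying \eqref{pack} such that
$$
\Big(\sum_i(M_{\mc F}f_i)^q\Big)^{1/q}\le C_q\Big(Mf+\sum_{Q\in\mc F}a_Q\chi_Q\Big).
$$
\end{lemma}

\begin{proof}
For $Q\in\mc F$ put $\mu(Q):=\max\{f_P:P\in\mc F,\ P\supseteq Q\}$. Given $i$ and $j\ge1$, call a cube $Q\in\mc F$
$$
(i,j)\text{\emph{-heavy} if }(f_i)_Q>2^{-j}\mu(Q),\qquad(i,j)\text{\emph{-light} if }(f_i)_Q\le2^{-j-1}f_Q.
$$
Let $\mc G_{i,j}$ be the family of $(i,j)$-heavy cubes $P$ with the following property: for every $(i,j)$-heavy $Q\supsetneq P$ there is an $(i,j)$-light cube $L$ with $P\subseteq L\subseteq Q$. Put
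$$
G_j:=\sum_i\sum_{Q\in\mc G_{i,j}}(f_i)_Q\chi_Q,\qquad G:=\sum_{j\ge1}2^{-j(q-1)}G_j.
$$

We first check the packing condition. Let $Q\in\mc G_{i,j}$. The cubes of $\mc G_{i,j}$ strictly inside $Q$ are covered by the maximal $(i,j)$-light cubes $L\subseteq Q$. Since $Q$ is heavy and $\mu(Q)\ge f_Q$,
$$
\sum_L\int_Lf_i\le2^{-j-1}\int_Qf\le\frac12\int_Qf_i.
$$
Hence the disjoint sets $E_Q$ formed with respect to $\mc G_{i,j}$ satisfy $\int_Qf_i\le2\int_{E_Q}f_i$. It follows that, for every $j$ and every cube $R$,
$$
\sum_i\sum_{Q\in\mc G_{i,j},\,Q\subseteq R}(f_i)_Q|Q|\le2\sum_i\int_Rf_i=2\int_Rf.
$$
Thus $G=C_q\sum_{Q\in\mc F}a_Q\chi_Q$, where the $a_Q$ satisfy \eqref{pack}.

Now fix $x$ with $\lambda:=M_{\mc F}f(x)>0$. For each $i$ with $M_{\mc F}f_i(x)>0$, choose $Q_i\in\mc F$ containing $x$ such that $(f_i)_{Q_i}=M_{\mc F}f_i(x)$. Then $0<(f_i)_{Q_i}\le\mu(Q_i)\le\lambda$. Split these indices into the sets $I_{j,k}$, $j,k\ge1$, defined by
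$$
2^{-j}<\frac{(f_i)_{Q_i}}{\mu(Q_i)}\le2^{1-j},\qquad2^{-k}<\frac{\mu(Q_i)}\lambda\le2^{1-k}.
$$
Let $R_k$ be the largest cube of $\mc F$ containing $x$ such that $f_{R_k}>2^{-k}\lambda$. If $i\in I_{j,k}$, then $Q_i$ is $(i,j)$-heavy and $Q_i\subseteq R_k$.

Since $\sum_i(f_i)_{R_k}=f_{R_k}$, the cube $R_k$ is $(i,j)$-light for all but at most $2^{j+1}$ indices $i$. Suppose that $i\in I_{j,k}$ and that $R_k$ is $(i,j)$-light. Let $P$ be the largest $(i,j)$-heavy cube with $Q_i\subseteq P\subseteq R_k$. Every $(i,j)$-heavy cube strictly containing $P$ contains $R_k$, and so $P\in\mc G_{i,j}$. Moreover,
$$
(f_i)_P>2^{-j}\mu(P)\ge2^{-j}f_{R_k}>2^{-j-k}\lambda.
$$
Each such index therefore contributes at least $2^{-j-k}\lambda$ to $G_j(x)$. Adding the exceptional indices, we get
$$
2^{-j-k}\lambda\,\#I_{j,k}\le\lambda+G_j(x).
$$
Finally, $M_{\mc F}f_i(x)\le4\cdot2^{-j-k}\lambda$ for $i\in I_{j,k}$. Consequently,
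\begin{align*}
\sum_iM_{\mc F}f_i(x)^q&\le4^q\lambda^{q-1}\sum_{j,k\ge1}2^{-(j+k)(q-1)}\big(\lambda+G_j(x)\big)\\
&\le C_q\lambda^{q-1}\big(\lambda+G(x)\big)\le C_q\big(Mf(x)+G(x)\big)^q.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(ii)$\Rightarrow$(i). Let $f\in S_0$. Apply (a), then Lemma \ref{lem:shift} with $a_Q=\omega(f;Q)$, and then Lemma \ref{lem:osc}. This gives
\begin{equation}\label{FSK}
\|f\|_X\le\|Mf\|_X\le C_{n,\kappa,\gamma}K\|f^{\#}\|_X.
\end{equation}

(i)$\Rightarrow$(iii). Let $f:=\sum_if_i$. We may assume that $Mf\in X$, so that $f$ is locally integrable. Given a finite $\mc F\subset\D$, take $a_Q$ from Lemma \ref{lem:point} and then $g\in S_0$ from Lemma~\ref{lem:smooth}. By \eqref{FS}, $\|g\|_X\le C\|g^{\#}\|_X\le C\|Mf\|_X$. Hence
$$
\Big\|\Big(\sum_i(M_{\mc F}f_i)^q\Big)^{1/q}\Big\|_X\le C\|Mf\|_X
$$
with $C$ independent of $\mc F$. Let $\mc F\uparrow\D$, and use the Fatou property and (b).

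(iii)$\Rightarrow$(ii). Since $\min_{i\le K}Mf_i\le K^{-1/q}(\sum_{i\le K}(Mf_i)^q)^{1/q}$, it suffices to take $K$ large.

(iv)$\Rightarrow$(ii). Let $D_0$ be the constant in the lower $s$-estimate for $MX$. By \eqref{low}, inequality \eqref{min} holds with $\gamma=\frac12$ and $K=\lceil(2D_0)^s\rceil$. In particular, by \eqref{FSK},
\begin{equation}\label{FSD}
\|f\|_X\le C_{n,\kappa}(2D_0)^s\|f^{\#}\|_X\qquad(f\in S_0).
\end{equation}

Finally, let $X$ be $s$-concave and assume (i). Then (iii) holds with $q=s$. Applying $s$-concavity to the functions $Mf_i$, we obtain (iv).
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}
Under the assumptions of the theorem, $MX$ satisfies a lower $s$-estimate with constant $DA$. So \eqref{s1} follows from \eqref{FSD}. For sparse operators, however, Lemma \ref{lem:shift} gives only a bound of order $A^{s+1}$. The next lemma removes the extra factor of $A$.

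\begin{lemma}\label{lem:sparse}
Under the assumptions of Theorem \ref{thm:sharp}, for every $\Lambda$-Carleson family $\mc S\subset\D$,
$$
\|\mc A_{\mc S}\|_{X\to X}\le C_{s,\kappa,\Lambda}(DA)^s.
$$
\end{lemma}

\begin{proof}
We may assume that $\mc S$ is finite and $\frac1{16}$-thin. Then $B:=\|\mc A_{\mc S}\|_{X\to X}\le A\,\#\mc S$ is finite, and we may assume that $B\ge1$. It suffices to prove that
\begin{equation}\label{boot}
B\le C_{s,\kappa}DAB^{1/s'},\qquad\text{where }\frac1s+\frac1{s'}=1.
\end{equation}

Let $0\le f\in X$, and put
$$
F:=\sum_{k\ge0}(2B)^{-k}\mc A_{\mc S}^kf,\qquad u:=\mc A_{\mc S}F.
$$
Then $f\le F$, $u\le2BF$, and $\|F\|_X\le C_\kappa\|f\|_X$ by \eqref{AR}. Since $MF\in X$, the function $F$ is locally integrable and $u$ is bounded. Write $F(E):=\int_EF$, discard the cubes with $F_Q=0$, and set
$$
\sigma(Q):=\sum_{P\in\mc S,\,P\supseteq Q}F_P\qquad(Q\in\mc S).
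$$
The numbers $\sigma(Q)$ increase as $Q$ shrinks, and $\sigma(Q)\le u$ on $Q$. Integrating $u\le2BF$ over $Q$ gives
\begin{equation}\label{RdF}
F_Q\le\sigma(Q)\le2BF_Q,\qquad\sum_{R\in\mc S,\,R\subseteq Q}F(R)\le2BF(Q).
\end{equation}
Let $d:=\lfloor\log_2(2B)\rfloor+1$. Then $d\ge2$ and $2B<2^d\le4B$, so that $16^d\ge32B$. By \eqref{RdF}, the family $\mc S$ is the union of
$$
\mc S_j:=\{Q\in\mc S:\ 2^jF_Q\le\sigma(Q)<2^{j+1}F_Q\},\qquad0\le j<d.
$$
Observe that
\begin{equation}\label{four}
P,Q\in\mc S_j,\quad\sigma(P)\le2\sigma(Q)\quad\Rightarrow\quad F_P\le4F_Q.
\end{equation}

Fix $j$, and take ancestors with respect to $\mc S_j$. Call $Q\in\mc S_j$ \emph{slow} if $Q^{(d)}$ exists and $\sigma(Q)\le2\sigma(Q^{(d)})$, and \emph{fast} otherwise. Let $\mc T_j$ be the family of slow cubes.

We begin with the fast cubes. Let $Q_1\supsetneq\dots\supsetneq Q_N$ be those containing $x$. For $l>d$, the ancestor $Q_l^{(d)}$ exists and lies in $Q_{l-d}$, whence $\sigma(Q_l)>2\sigma(Q_{l-d})$. Therefore
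\begin{equation}\label{fast}
\mc A_{\mc S_j\setminus\mc T_j}F(x)\le2^{-j}\sum_{l=1}^N\sigma(Q_l)\le2^{1-j}d\,\sigma(Q_N)\le4d\,MF(x).
\end{equation}

Next we show that the sets $E_Q$ formed with respect to $\mc T_j$ satisfy
\begin{equation}\label{mass}
F(E_Q)\ge\tfrac12F(Q)\qquad(Q\in\mc T_j).
\end{equation}
Consider the maximal slow cubes $P\subsetneq Q$. If $P^{(d)}\supseteq Q$, then $\sigma(P)\le2\sigma(Q)$, and $F_P\le4F_Q$ by \eqref{four}. By thinness, the sum of $F(P)$ over these cubes is at most $F(Q)/4$.

For the remaining cubes, $R:=P^{(d)}\subsetneq Q$, and $F_P\le4F_R$ by \eqref{four}. The cubes $P$ with a given $R$ have total measure at most $16^{-d}|R|$. By \eqref{RdF}, the sum of $F(P)$ over all of them is at most
$$
4\cdot16^{-d}\sum_{R\in\mc S,\,R\subseteq Q}F(R)\le8B\,16^{-d}F(Q)\le\tfrac14F(Q).
$$
This proves \eqref{mass}.

We now colour the slow cubes. Put
$$
K_j:=\Big\lceil\frac{2^j}{4(d-j)^2}\Big\rceil,\qquad\text{so that}\qquad\sum_{j=0}^{d-1}(K_j-1)2^{-j}\le\frac{\pi^2}{24}<\frac12.
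$$
For $1\le i\le K_j$, let $U_{j,i}$ be the union of the sets $E_Q$ over those $Q\in\mc T_j$ whose generation in $\mc T_j$ is congruent to $i$ modulo $K_j$. For fixed $j$ these sets are pairwise disjoint.

Let $Q_1\supsetneq\dots\supsetneq Q_N$ be the cubes of $\mc T_j$ containing $x$. Given $i$, let $l$ be the largest index in $\{1,\dots,N\}$ congruent to $i$ modulo $K_j$, with $l:=0$ if there is none. In both cases $N-l\le K_j-1$. Each of the cubes $Q_k$ with $k>l$ satisfies $F_{Q_k}\le2^{-j}u(x)$. If $l\ge1$, then by \eqref{mass},
$$
\sum_{k=1}^lF_{Q_k}\le\sigma(Q_l)\le2^{j+1}F_{Q_l}\le2^{j+2}M(F\chi_{U_{j,i}})(x).
$$
Since $i$ is arbitrary, we obtain
$$
\mc A_{\mc T_j}F\le2^{j+2}\min_{1\le i\le K_j}M(F\chi_{U_{j,i}})+(K_j-1)2^{-j}u.
$$
Add this to \eqref{fast}, sum over $j$, and absorb the last terms into the left-hand side. We arrive at
$$
u\le8d^2MF+8\sum_{j=0}^{d-1}2^j\min_{1\le i\le K_j}M(F\chi_{U_{j,i}}).
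$$
By \eqref{low}, the $j$-th term of the sum has quasi-norm at most
$$
DA\,2^jK_j^{-1/s}\|F\|_X\le4DA\,2^{d/s'}\cdot2^{-(d-j)/s'}(d-j)^{2/s}\|F\|_X.
$$
Using \eqref{AR} and $d^2\le C_s2^{d/s'}$, we conclude that
$$
\|\mc A_{\mc S}f\|_X\le\|u\|_X\le C_{s,\kappa}DA\,2^{d/s'}\|f\|_X.
$$
Since $2^d\le4B$, this proves \eqref{boot}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We have already proved \eqref{s1}, and \eqref{s3} follows from Lemma \ref{lem:sparse} and (c). Since $\int f\,\mc A_{\mc S}g=\int g\,\mc A_{\mc S}f$ for $f,g\ge0$, the bound of Lemma \ref{lem:sparse} also holds on $X'$. By (c), this gives \eqref{s2} for $g\in L^\infty_c$, and monotone convergence gives it for all $g$.

To prove sharpness, let $X:=L^s(w)$, where $w(x):=|x|^{\delta-n}$ and $0<\delta<\frac12$. Here $D=1$, and the implicit constants below do not depend on $\delta$. We have $Mw\lesssim\delta^{-1}w$. Hence the inequality $\int(Mf)^sw\lesssim\int|f|^sMw$ from \cite{FS71} gives $A^s\lesssim\delta^{-1}$. It remains to show that the best constants in \eqref{s1}--\eqref{s3} are at least $c\delta^{-1}$.

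Let $f:=\max(\log\frac1{|x|},0)$. This is a compactly supported function in $BMO$, and so $f^{\#}(x)\lesssim(1+|x|)^{-n}$. Thus $\|f^{\#}\|_X\lesssim\delta^{-1/s}$, while $\|f\|_X\simeq\delta^{-1-1/s}$.

Next, $g:=w\chi_{\{|x|<1\}}$ belongs to $X'=L^{s'}(w^{1-s'})$. Averaging over cubes centred at the origin shows that $Mg\gtrsim\delta^{-1}g$.

Finally, let $T$ be the first Riesz transform and $f:=\chi_{[0,1]^n}$. For $x\in(-1,0)^n$ with $|x|<1$,
$$
|Tf(x)|\gtrsim\int_{\{y\in[0,1]^n:\,|x|<|y|<1\}}\frac{y_1}{|y|^{n+1}}\,dy\simeq\log\frac1{|x|}.
$$
Therefore $\|Tf\|_X\gtrsim\delta^{-1-1/s}$, while $\|f\|_X\lesssim\delta^{-1/s}$.
\end{proof}

\section{Proof of Theorem \ref{thm:example}}
Put $\theta:=2/3$ and $\alpha:=1-p/q$. Let $\Gamma_0=[0,1]\supset\Gamma_1\supset\dots$ be the stages in the construction of the middle-thirds Cantor set. Thus $\Gamma_k$ consists of $2^k$ closed intervals of length $3^{-k}$, which we call the \emph{basic intervals of order $k$}. The set $G_k:=\Gamma_{k-1}\setminus\Gamma_k$ has measure $\theta^k/2$. Define
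$$
a:=\sum_{l\ge1}\theta^{-\alpha l^2}\chi_{G_{l^2}}.
$$
For every basic interval $J$ of order $j$,
\begin{equation}\label{aJ}
\int_Ja\le2^{-j}\sum_{k>j}\theta^{kp/q}\le C\,2^{-j}\theta^{jp/q}.
\end{equation}
In particular, $a\in L^1(\R)$. Writing $x=(x_1,x')\in\R\times\R^{n-1}$, set
$$
W(x):=a(x_1)v(x'),\qquad v(x'):=(1+|x'|)^{-b},\quad\alpha(n-1)<b<n-1.
$$
Then $v$ is an $A_1$ weight on $\R^{n-1}$, and $v\in L^{1/\alpha}$. If $n=1$, the variable $x'$ is omitted and $W:=a$. The space $X$ is $p$-convex and $q$-concave because $L^q$ and $L^p(W)$ are.

\subsection{The strong Muckenhoupt condition}
We first show that, for $f\ge0$ on $\R$ and every family $\mc P$ of disjoint bounded open intervals,
\begin{equation}\label{oned}
\sum_{I\in\mc P}(f_I)^p\int_Ia\le\int_\R f^pa+C\|f\|_{L^q}^p.
\end{equation}
If $I$ contains no basic interval, then it misses the Cantor set, so $a$ is constant on $I$. In this case $(f_I)^p\int_Ia\le\int_If^pa$ by Jensen's inequality. At most one $I\in\mc P$ contains $[0,1]$, and it contributes at most $\|a\|_{L^1}\|f\|_{L^q}^p$.

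For any other $I$, let $j+1\ge1$ be the least order of a basic interval contained in $I$. Then $|I|\ge3^{-j-1}$. Since $I$ contains no basic interval of order $j$, it meets at most two of them, and it meets at most one component of $\R\setminus\Gamma_j$. By H\"older's inequality and \eqref{aJ},
$$
(f_I)^p\int_{I\cap\Gamma_j}a\le C\,3^{jp/q}\,2^{-j}\theta^{jp/q}\|f\|_{L^q(I)}^p=C\,2^{-\alpha j}\|f\|_{L^q(I)}^p.
$$
On $I\setminus\Gamma_j$, the function $a$ equals a constant $c\le\theta^{-\alpha j}$. Since $|I\cap\Gamma_j|\le2\cdot3^{-j}$, the inequalities of Jensen and H\"older give
$$
(f_I)^p\int_{I\setminus\Gamma_j}a\le c\int_If^p\le\int_If^pa+\theta^{-\alpha j}\int_{I\cap\Gamma_j}f^p\le\int_If^pa+C\,2^{-\alpha j}\|f\|_{L^q(I)}^p.
$$
Write $j=j(I)$. The intervals $I$ are disjoint and have Cantor measure at least $2^{-j(I)-1}$, so $\sum_I2^{-j(I)}\le2$. By H\"older's inequality, $\sum_I2^{-\alpha j(I)}\|f\|_{L^q(I)}^p\le2^\alpha\|f\|_{L^q}^p$, and \eqref{oned} follows.

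Now let $\mc P$ be a family of disjoint cubes $Q=I\times Q'$ in $\R^n$, let $f\ge0$, and put $h:=\sum_{Q\in\mc P}f_Q\chi_Q$. Clearly $\|h\|_{L^q}\le\|f\|_{L^q}$. Let $M'$ be the maximal operator in the variable $x'$ (the identity if $n=1$). For fixed $x'$, the cubes with $x'\in Q'$ have disjoint intervals $I$, and $f_Q\le(M'f(\cdot,x'))_I$ for each of them. By \eqref{oned},
$$
\int_\R h(\cdot,x')^pa\le\int_\R M'f(\cdot,x')^pa+C\|M'f(\cdot,x')\|_{L^q(\R)}^p.
$$
Multiply by $v(x')$ and integrate. Since $M'$ is bounded on $L^p(v)$ and on $L^q$, and since $v\in L^{1/\alpha}$, we obtain $\|h\|_{L^p(W)}\le C\|f\|_X$, as required.

\subsection{Failure of the Fefferman--Stein inequality}
Fix $K,N\in\N$. The constants $c$ and $C$ below depend on neither of them, and $C_K$ does not depend on $N$. For $1\le i\le K$, put
$$
g_i:=\sum_{k=K+1}^{K+N}\theta^{-k^2/q}\chi_{G_{k^2-i}},\qquad f_i(x):=g_i(x_1)\chi_{[0,1]^{n-1}}(x').
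$$
Let $K<k\le K+N$ and $x\in G_{k^2}\times[0,1]^{n-1}$. The point $x_1$ lies in a basic interval of order $k^2-i-1$, and one third of that interval belongs to $G_{k^2-i}$. Hence $Mf_i(x)\ge\frac13\theta^{-k^2/q}$ for every $i$. Since $\int_{G_{k^2}}a=\frac12\theta^{k^2p/q}$, it follows that
\begin{equation}\label{below}
\big\|\min_iMf_i\big\|_X\ge cN^{1/p}.
\end{equation}

On the other hand,
$$
g:=\sum_{i=1}^Kg_i=\sum_{k=K+1}^{K+N}\theta^{-k^2/q}\chi_{V_k},
$$
where the sets $V_k:=\bigcup_{i=1}^KG_{k^2-i}$ are disjoint and $|V_k|\le C_K\theta^{k^2}$. In particular, $\|Mg\|_{L^q}\le C_KN^{1/q}$. For each $l\ge1$, split $g=g_{\le l}+g_{>l}$ according to whether $k\le l$ or $k>l$. The function $g_{\le l}$ vanishes if $l\le K$, and it is bounded by $\theta^{-\min(l,K+N)^2/q}$ otherwise. Hence
$$
\sum_{l\ge1}\int_{G_{l^2}}(Mg_{\le l})^pa\le N+C.
$$
By the boundedness of $M$ on $L^p$,
$$
\sum_{l\ge1}\int_{G_{l^2}}(Mg_{>l})^pa\le C_K\sum_{l\ge1}\theta^{-\alpha l^2}\sum_{k>l}\theta^{\alpha k^2}\le C_K.
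$$
Since $M(\sum_if_i)(x)\le Mg(x_1)\,M'\chi_{[0,1]^{n-1}}(x')$, we conclude that
\begin{equation}\label{above}
\Big\|M\Big(\sum_if_i\Big)\Big\|_X\le CN^{1/p}+C_KN^{1/q}.
\end{equation}

Suppose that \eqref{FS} holds. Then condition (iii) of Theorem \ref{thm:main} holds with exponent $2$. Combining it with \eqref{below} and \eqref{above} and letting $N\to\infty$, we get $K^{1/2}\le C$ for every $K$, a contradiction.

Thus \eqref{FS} fails, and $M$ is unbounded on $X$ by \eqref{s1}. The space $X'$ is $p'$-concave \cite[Proposition 1.d.4]{LT79}, and $X''=X$. If $M$ were bounded on $X'$, then \eqref{s2} applied to $X'$ would make it bounded on $X$. This completes the proof of Theorem \ref{thm:example}.\qed

\section{Some applications}
\subsection{\texorpdfstring{$C_p$}{Cp} weights}
Let $1<p<\infty$. A weight $w$ belongs to $C_p$ if there is $r>1$ such that $((w^r)_Q)^{1/r}\le C|Q|^{-1}\int(M\chi_Q)^pw$ for all cubes $Q$. By \cite{Y90,LO26}, this is equivalent to \eqref{FS} on $L^p(w)$. Since $L^p(w)$ is $p$-concave, combining their result with Theorem~\ref{thm:main} shows that $w\in C_p$ if and only if
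$$
\sum_i\int_{\R^n}(Mf_i)^pw\le C\int_{\R^n}\Big(M\Big(\sum_if_i\Big)\Big)^pw
$$
for all disjoint $f_i\ge0$. So the $C_p$ condition and the hypotheses of Theorem \ref{thm:Lerner} lead to \eqref{FS} through the same property of $MX$.

\subsection{Weighted variable Lebesgue spaces}
Let $1<p_-\le p_+<\infty$, and let $X=L^{p(\cdot)}_w$ carry the Luxemburg norm $\|fw\|_{L^{p(\cdot)}}$. If the $f_i$ are disjoint and $\|\sum_if_i\|_X=1$, then
$$
\sum_i\|f_i\|_X^{p_+}\le\sum_i\int|f_iw|^{p(x)}\,dx\le1.
$$
Thus $X$ satisfies a lower $p_+$-estimate with constant one, and \eqref{s2} yields
$$
\|M\|_{L^{p'(\cdot)}_{w^{-1}}\to L^{p'(\cdot)}_{w^{-1}}}\le C_{n,p_+}\|M\|_{L^{p(\cdot)}_w\to L^{p(\cdot)}_w}^{p_+}
$$
for every weight $w$. This is a quantitative form of \cite[Corollary 1.5]{L26}. By the example in Section 4, the power $p_+$ is optimal already for constant exponents.

\subsection{Spaces without concavity}
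Let $X$ be any Banach function space such that $M$ is bounded on $X$ and on $X'$, with norms $A$ and $A'$. The usual bound for sparse and Calder\'on--Zygmund operators on $X$ is $CAA'$; see \cite{N26}. The proof of Lemma \ref{lem:sparse} also gives an almost additive one.

Indeed, \eqref{fast} and \eqref{mass} were obtained without the lower estimate. By \eqref{mass}, for $g\ge0$,
$$
\int g\,\mc A_{\mc T_j}F\le2\sum_{Q\in\mc T_j}F(E_Q)\,g_Q\le2\int F\,Mg,
$$
and hence $\|\mc A_{\mc T_j}F\|_X\le2A'\|F\|_X$. Together with \eqref{fast}, this gives $B\le C(d^2A+dA')$, where $d\le\log_2(4B)$. Solving for $B$ and using (c), we obtain
$$
\|Tf\|_X\le C_{n,T}(A+A')\log^2(A+A')\,\|f\|_X\qquad(f\in L^\infty_c)
$$
for every Calder\'on--Zygmund operator $T$.

\end{document}
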